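\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\calB{\mathcal B}
\def\calT{\mathcal T}
\def\Nm{\operatorname{Nm}}
\def\disc{\operatorname{disc}}
\def\Res{\operatorname{Res}}
\def\Pic{\operatorname{Pic}}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fp{\mathfrak p}
\def\fin{\hfill$\diamond$}
\def\sumf{\sideset{}{^\flat}\sum}

\begin{document}
\title[Rational points on del Pezzo surfaces of degree two]
{The growth of rational points on del Pezzo surfaces of degree two and type $2A_3$}
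\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree two over $\QQ$ whose singular locus consists of two rational points of type $A_3$. Such surfaces have one modulus, and the Picard rank $\rho$ of the minimal resolution is $5,6,7$ or $8$. When $X$ has a rational point off its lines, we prove that the number of such points of anticanonical height at most $B$ has exact order of magnitude $B(\log B)^{\rho-1}$, as predicted by Manin's conjecture. The upper bound rests on an estimate for the divisor function on the values $F(abc^2)$ of a binary quadratic form, where $a,b,c$ run over arbitrary boxes of integers in a quadratic \'etale algebra. We do not obtain an asymptotic formula.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $X$ be a del Pezzo surface over $\QQ$ with at worst Du Val singularities, let $U\subset X$ be the complement of its lines, and let $H$ be an anticanonical height. Set
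\[
N_U(B)=\#\{x\in U(\QQ):\ H(x)\le B\}.
\]
If $U(\QQ)\neq\emptyset$, the conjecture of Manin \cite{FMT,BM} predicts that
\begin{equation}\label{eq:manin}
N_U(B)\sim cB(\log B)^{\rho-1},
\end{equation}
where $\rho$ is the Picard rank of the minimal resolution $\widetilde X$. A value for $c$ was proposed by Peyre \cite{Pe}; in general a thin set must be removed for this value to be correct.

In low degree it is already a problem to find the order of magnitude of $N_U(B)$. This was done by Heath-Brown \cite{HB} for Cayley's cubic surface and by Browning \cite{Br06} for a cubic surface of type $D_4$, and the asymptotic formulas came later, in \cite{Zh} and \cite{LB} respectively. Browning \cite{Br10} proved upper bounds of the right order for Ch\^atelet surfaces, and Browning and Sofos \cite{BS} determined the order for quartic del Pezzo surfaces with a conic bundle. Lower bounds for a large class of conic bundles are due to Frei, Loughran, and Sofos \cite{FLS}.

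Much less is known in degree two. Baier and Browning \cite{BB} proved \eqref{eq:manin} for a surface of type $E_7$. This is one of the seven types in degree two whose universal torsor is a hypersurface \cite[Theorem 2]{De}. For smooth surfaces of degree at most three the conjecture is open; see the introduction of \cite{dP1} for a recent account. To our knowledge, the order of $N_U(B)$ has not been determined for any family of surfaces of degree two with non-trivial moduli.

In this paper we determine it for the surfaces of type $2A_3$. These form a one-parameter family \cite{CP}, and their Cox rings have more than one relation \cite{De}.

\subsection{The main theorem}
We show in Lemma \ref{l:normal} that a del Pezzo surface of degree two whose singular locus consists of two rational points of type $A_3$ can be written as
\begin{equation}\label{eq:X}
X:\quad y^2=\Phi(x_1x_2,\,x_0^2)\quad\subset\ \PP(1,1,1,2),
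\end{equation}
where $\Phi$ is an integral binary quadratic form with $\Phi(1,0)\,\Phi(0,1)\disc\Phi\ne0$. The six lines of $X$ are the components of $x_0x_1x_2=0$, so $U=\{x_0x_1x_2\neq0\}$. We use the height $H=\max(|x_0|,|x_1|,|x_2|)$, where $x_0,x_1,x_2$ are coprime integers. Any other anticanonical height differs from $H$ by a bounded factor. Set
\[
j=\begin{cases}2,&\Phi(1,0)\text{ is a square},\\1,&\text{otherwise},\end{cases}
\qquad
k=\begin{cases}2,&\Phi(0,1)\text{ is a square},\\1,&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{t:main}
Let $X$ be a del Pezzo surface of degree two over $\QQ$ whose singular locus consists of two rational points of type $A_3$, and assume that $U(\QQ)\neq\emptyset$. Then $\rho=2j+k+2$, and there are constants $c_1,c_2>0$ such that
\[
c_1B(\log B)^{\rho-1}\le N_U(B)\le c_2B(\log B)^{\rho-1}
\]
for all sufficiently large $B$.
\end{theorem}

\begin{example}
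For every integer $n\ge2$, the split surface
\[
y^2=(x_1x_2-x_0^2)(x_1x_2-n^2x_0^2)
\]
has $N_U(B)\asymp B(\log B)^7$. The surface $y^2=2x_1^2x_2^2+2x_0^4$ has $N_U(B)\asymp B(\log B)^4$.\fin
\end{example}

\begin{remark}
Theorem \ref{t:main} falls short of \eqref{eq:manin}: we do not prove that $N_U(B)/B(\log B)^{\rho-1}$ has a limit. Nor do we treat surfaces of type $2A_3$ whose two singular points are conjugate.\fin
\end{remark}

\subsection{Divisor sums along two double fibres}
The surface $\widetilde X$ is a conic bundle, and as in \cite{Br10,BS} we count points fibre by fibre. The difference is that $\widetilde X$ has two non-reduced fibres, so that the number of points on a fibre is far from being governed by the height of the base point.

More precisely, the base is the projective line of a quadratic \'etale algebra $K$. A base point $abc^2\in K$ carries a weight which is large when $c$ is large, and each of the possible relative sizes of $a,b,c$ contributes equally. In \S\ref{s:upper} we are thus led to bound the mean value of $\tau(|F(abc^2)|)$, for a binary quadratic form $F$, in every dyadic box and without losing a power of the logarithm. This is done in Proposition \ref{p:box}.

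We sum first over the longest variable, using the method of Erd\H os \cite{Er}. When this variable is $c$, the result involves the splitting of primes in a field that depends on $ab$, and $a$ and $b$ may be far too short for us to average over all the relevant primes. We average only over the primes up to the size of $a$ and $b$, and control the larger ones by a one-sided inequality for Dedekind zeta functions. A similar problem for $\tau(nab^2+1)$ was treated by Elsholtz and Tao \cite{ET}. The lower bound is proved in \S\ref{s:lower} by an elementary construction.

\subsection{Notation}
The letter $p$ always denotes a prime, $\tau$ is the divisor function, and $\log^+x=\max(0,\log x)$. The symbol $\sum^\flat$ denotes a sum over squarefree positive integers. For $q\ge1$ we set
\[
\beta(q)=\sum_{p\mid q}\frac1p .
\]
From \S\ref{s:geometry} to \S\ref{s:lower}, implied constants may depend on $X$ and on the choices made in \S\ref{s:geometry}.

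\section{Preliminaries on multiplicative functions}\label{s:prelim}

\subsection{Two estimates for sums over primes}
Both lemmas of this subsection are standard. We include the proofs because uniformity matters.

\begin{lemma}\label{l:markov}
Let $\kappa\geq1$, and let $f$ be multiplicative with $0\le f(p)\le\kappa$. Set $\beta_f=4\sum_pf(p)/p^2$. Then for $x\ge2$ one has
\[
\sumf_{q\le x,\ \beta(q)\le\beta_f}\frac{f(q)}q\ \gg_\kappa\ \prod_{p\le x}\Big(1+\frac{f(p)}p\Big).
\]
\end{lemma}

\begin{proof}
Let $C\ge1$ be such that $\sum_{p\le y}(\log p)/p\le C\log y$ for all $y\ge1$, and let $y=x^{1/(4C\kappa)}$. Form a random squarefree integer $q$ by including each $p\le y$ independently with probability $f(p)/(p+f(p))$. A given $q$ composed of such primes occurs with probability
\[
\frac{f(q)}q\prod_{p\le y}\Big(1+\frac{f(p)}p\Big)^{-1}.
\]
The expectations of $\log q$ and $\beta(q)$ are at most $\frac14\log x$ and $\frac14\beta_f$. Thus both $q\le x$ and $\beta(q)\le\beta_f$ hold with probability at least $\frac12$. It remains to note that $\prod_{y<p\le x}(1+\kappa/p)\ll_\kappa1$.
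\end{proof}

\begin{lemma}\label{l:stark}
Let $2\le x\le z$, and let $L$ be a number field of degree at most $4$ whose discriminant satisfies $|d_L|\le x^\kappa$. Then
\[
\sum_{x<\Nm\fp\le z}\frac1{\Nm\fp}\le\log\frac{\log z}{\log x}+O_\kappa(1).
\]
\end{lemma}

\begin{proof}
In the Hadamard expansion of $-\zeta_L'/\zeta_L$ at a real point $\sigma>1$, the non-trivial zeros make a non-positive contribution. This gives the inequality of Stark \cite{St}:
\[
-\frac{\zeta_L'}{\zeta_L}(\sigma)\le\frac1{\sigma-1}+\frac12\log|d_L|+O(1),\qquad 1<\sigma\le3 .
\]
Integrate it from $1+1/\log z$ to $1+1/\log x$. As at most four prime ideals lie over each prime, Chebyshev's estimates give
\[
\log\zeta_L(1+1/\log y)=\sum_{\Nm\fp\le y}\frac1{\Nm\fp}+O(1),\qquad y\ge2,
\]
with an absolute implied constant. The lemma follows.
\end{proof}

\subsection{An upper bound for divisor sums}
The following is a form of the upper bounds of Erd\H os \cite{Er}, Wolke \cite{Wo}, Shiu \cite{Sh}, Nair and Tenenbaum \cite{NT}, and Henriot \cite{He}. No discriminant appears in it. We give the proof, which follows their method, in the Appendix.

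\begin{proposition}\label{p:erdos}
Let $r\in\{1,2\}$, $\kappa\ge1$ and $L\ge2$. Let $\calT\subset\ZZ^r$ be contained in a cube of side $L$, and let $P:\calT\to\ZZ$ satisfy $1\le P(t)\le L^\kappa$. Suppose that for every prime power $p^\nu$ one is given a set $R(p^\nu)\subset(\ZZ/p^\nu)^r$ such that

1) for $t\in\calT$, one has $p^\nu\mid P(t)$ if and only if $t \bmod p^\nu$ lies in $R(p^\nu)$;

2) $\lambda(p^\nu):=|R(p^\nu)|/p^{(r-1)\nu}\le\kappa$.

\noindent Then
\[
\sum_{t\in\calT}\tau(P(t))\ll_\kappa L^r\prod_{p\le L}\Big(1+\frac{\lambda(p)}p\Big).
\]
\end{proposition}

\section{The surfaces and their conic bundles}\label{s:geometry}

\subsection{Normal form and Picard rank}

\begin{lemma}\label{l:normal}
A del Pezzo surface of degree two over $\QQ$ whose singular locus consists of two rational points of type $A_3$ is isomorphic to a surface \eqref{eq:X}.
\end{lemma}

\begin{proof}
The surface is a double plane branched over a reduced quartic whose only singularities are two rational tacnodes. Their $\delta$-invariants add up to $4$, so the quartic is geometrically reducible.

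It contains no line. Indeed, a line would meet the residual cubic with total multiplicity $3$, whereas each tacnode on the line accounts for multiplicity $2$. Thus the quartic is a union of two smooth conics, tangent at both points.

Let $x_0=0$ be the line through the two points, and let $x_1=0$ and $x_2=0$ be the tangents. These three lines are defined over $\QQ$ and are not concurrent. The two conics are distinct smooth members of the pencil spanned by $x_1x_2$ and $x_0^2$. This gives \eqref{eq:X} and the conditions on $\Phi$.
\end{proof}

Let $C\subset\PP^2$ be the smooth conic $y^2=\Phi(z,w)$. One has the isomorphism
\begin{equation}\label{eq:U}
U\longrightarrow\mathbb G_m\times(C\setminus\{zw=0\}),\qquad x\longmapsto\big(x_1/x_0,\ (x_1x_2:x_0^2:y)\big).
\end{equation}
Since $U(\QQ)\ne\emptyset$, we have $C\cong\PP^1$. The divisors $w=0$ and $z=0$ on $C$ are reduced and disjoint, and they consist of $j$ and $k$ closed points respectively.

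\begin{lemma}\label{l:rank}
One has $\rho=2j+k+2$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the group $\Pic U$ is finite and $\QQ[U]^\times/\QQ^\times$ has rank $j+k$. Thus $\rho$ is the number of prime divisors of $\widetilde X$ outside $U$, minus $j+k$.

After completing the square, each singular point has local equation $y^2-\Phi(1,0)x^2=\gamma x_0^4$ with $\gamma\ne0$. The middle exceptional curve is defined over $\QQ$. The two outer ones correspond to the two planes of the tangent cone, so they form $j$ Galois orbits. The curves $x_0=0$, $x_1=0$ and $x_2=0$ on $X$ have $j$, $k$ and $k$ components over $\QQ$. Hence $\rho=2(1+j)+j+2k-(j+k)$.
\end{proof}

\subsection{The base of the conic bundle}\label{ss:base}
Parametrize $C$ so that $(z:w)=(F:G)$ for binary quadratic forms $F$ and $G$. Then $FG$ is separable, and $F$ and $G$ have $k$ and $j$ irreducible factors.

The form $G$ is proportional to the norm form $\Nm$ of a quadratic \'etale algebra $K=\prod_{i=1}^jK_i$. Thus $K$ is a quadratic field if $j=1$, and $K=\QQ\times\QQ$ if $j=2$. Let $\OO=\prod_i\OO_i$ be its ring of integers, and set
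\[
r=[K_i:\QQ]=2/j .
\]
After rescaling, we may regard $F$ and $G=G_0\Nm$ as integral quadratic forms on $\OO$, with $G_0\in\ZZ$. Fix a basis of $\OO$ in which $F(1,0)G(1,0)\neq0$.

We call $\xi\in\OO$ \emph{primitive} if it is divisible by no rational prime. By \eqref{eq:U}, the points of $U(\QQ)$ correspond to the pairs $(\pm\xi,\ (x_0:x_1:x_2))$, with $\xi$ primitive, such that
\begin{equation}\label{eq:conic}
x_0^2F(\xi)=x_1x_2G(\xi),\qquad x_0x_1x_2F(\xi)G(\xi)\ne0 .
\end{equation}

For an element $\xi$ of $K$ or of $K_i$, let $\|\xi\|$ be the largest absolute value of its images in $\CC$. As $F$ and $G$ have no common zero, one has
\begin{equation}\label{eq:max}
\max(|F(\xi)|,|G(\xi)|)\asymp\|\xi\|^2,\qquad\xi\in K .
\end{equation}
Let $n_F(p)$ and $n_G(p)$ be the numbers of roots of $F(z,1)$ and $G(z,1)$ modulo $p$. The prime ideal theorem gives, for $x\ge2$,
\begin{equation}\label{eq:mertens}
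\sum_{p\le x}\frac{n_F(p)}p=k\log\log x+O(1),\qquad\sum_{p\le x}\frac{n_G(p)}p=j\log\log x+O(1).
\end{equation}

By Minkowski's theorem there is $C_0\ge1$ such that every non-zero ideal $\fa$ of each $\OO_i$ contains an element $a\neq0$ with $\|a\|\le C_0(\Nm\fa)^{1/r}$. Such an $a$ satisfies
\begin{equation}\label{eq:mink}
(\|a\|/C_0)^r\le\Nm\fa\le|\Nm a|\le C_0^r\Nm\fa .
\end{equation}
Set $h=\lfloor C_0^8\rfloor!$. Finally, fix an integer $\Delta\ge1$ divisible by
\[
2h,\quad G_0,\quad F(1,0)G(1,0),\quad\disc F,\quad\disc G,\quad\Res(F,G).
\]

\section{The upper bound}\label{s:upper}

\subsection{Summation over the fibres}
For $\xi\in K$ with $F(\xi)\ne0$, set
\[
\ell(\xi)=1+\log^+\frac{\|\xi\|^2}{|F(\xi)|}.
\]

\begin{lemma}\label{l:fibre}
Let $\xi\in\OO$ be primitive with $F(\xi)G(\xi)\ne0$, and let $s(\xi)$ be the squarefree part of $|\Nm\xi|$. The number of points of $U(\QQ)$ over $\xi$ with height at most $B$ is
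\[
\ll B\,\frac{\tau(s(\xi))\,\tau(|F(\xi)|)\,\ell(\xi)}{\|\xi\|\sqrt{s(\xi)}},
\]
and it is zero unless $\|\xi\|\ll B$.
\end{lemma}

\begin{proof}
The integer $\delta=\gcd(F(\xi),G(\xi))$ divides $\Res(F,G)$. Write $|F(\xi)|=\delta P$ and $|G(\xi)|=\delta st^2$ with $s$ squarefree. Then $s\asymp s(\xi)$ and $\tau(s)\ll\tau(s(\xi))$.

Let $x_0>0$, $x_1$, $x_2$ be coprime integers satisfying \eqref{eq:conic}. Then $st^2\mid x_0^2$, so for some integer $m\ge1$ one has
\[
x_0=stm,\qquad|x_1x_2|=sm^2P .
\]
A prime dividing $sm$ divides $x_0$, and hence exactly one of $x_1$ and $x_2$. So there are factorizations $s=s_1s_2$, $m=m_1m_2$ and $P=P_1P_2$ with $|x_i|=s_im_i^2P_i$. If the height is at most $B$, then $st^2\le B^2$ and $P\le B^2$, so $\|\xi\|\ll B$ by \eqref{eq:max}.

Fix $s_1$, $P_1$ and the sign of $x_1$. The height conditions read
\[
m_i\le M_i:=\sqrt{B/(s_iP_i)},\qquad m_1m_2\le M:=B/(st).
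\]
The number of pairs $(m_1,m_2)$ is at most the area of the region that these inequalities define in the positive quadrant. It is therefore at most
\[
\min\big(M_1M_2,\ M(1+\log^+(M_1M_2/M))\big).
\]
Here $M_1M_2\asymp B/\sqrt{s|F(\xi)|}$ and $M\asymp B/\sqrt{s|G(\xi)|}$. We use the first bound if $|F(\xi)|\ge|G(\xi)|$ and the second otherwise. By \eqref{eq:max}, the result is $O(B\ell(\xi)/(\|\xi\|\sqrt s))$ in both cases.
\end{proof}

\subsection{Boxes}

\begin{definition}
An element $a\in\OO_i$ is \emph{balanced} if $a\ne0$ and $\|a\|^r\le C_0^r|\Nm a|$. An element of $\OO$ is balanced if its components are. A quadruple $(\eta,a,b,c)\in\OO^4$ is \emph{admissible} if $\eta$ divides $h$, if $a,b,c$ are balanced, and if
\[
\zeta=\eta abc^2
\]
is $h$ times a primitive element and satisfies $F(\zeta)\ne0$.\fin
\end{definition}

All conjugates of a balanced $a\in\OO_i$ have absolute value $\asymp\|a\|$.

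\begin{lemma}\label{l:torsor}
One has
\[
N_U(B)\ll B\sum\frac{\tau(|F(\zeta)|)\,\ell(\zeta)}{\|\zeta\|\sqrt{|\Nm(ab)|}},
\]
where the sum is over the admissible quadruples with $\|\zeta\|\ll B$.
\end{lemma}

\begin{proof}
Let $\xi$ be as in Lemma \ref{l:fibre}, and write $(\xi)=\mathfrak s\fc^2$ with $\mathfrak s$ a squarefree ideal. As $\xi$ is primitive, $\mathfrak s$ is divisible by no inert prime and by no product of two distinct conjugate primes. Thus $\Nm\mathfrak s=s(\xi)$, and $\tau(s(\xi))$ is the number of factorizations $\mathfrak s=\fa\fb$.

Choose $a\in\fa$, $b\in\fb$ and $c\in\fc$ whose components satisfy \eqref{eq:mink}. They are balanced, and each determines its ideal up to $O(1)$ possibilities. The element $abc^2/\xi$ lies in $\OO$ and has non-zero norm of absolute value at most $C_0^8$, so it divides $h$. Hence $h\xi=\eta abc^2$ with $\eta\mid h$. Since $s(\xi)\asymp|\Nm(ab)|$, the claim follows from Lemma \ref{l:fibre}.
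\end{proof}

Fix $\eta\mid h$ and powers of two $A_{x,i}\ge1$, for $x\in\{a,b,c\}$ and $1\le i\le j$. The corresponding \emph{box} $\calB$ is the set of admissible quadruples with this $\eta$ and with $A_{x,i}\le\|x_i\|<2A_{x,i}$ for all $x$ and $i$. Write $U_i=A_{a,i}A_{b,i}A_{c,i}^2$, and set
\[
V=\prod_{x,i}A_{x,i}^r,\qquad T=2\|\eta\|\max_iU_i,\qquad E=\frac T2\prod_iU_i^{-1/j},\qquad D=\max_i\max(A_{a,i},A_{b,i}).
\]
Then $E\ge1$, $T\geq 2D$ and $|\calB|\ll V$. On $\calB$ one has
\begin{equation}\label{eq:sizes}
\|\zeta\|\asymp T,\qquad\sqrt{|\Nm\zeta|}\asymp\frac TE,\qquad\|\zeta\|\sqrt{|\Nm(ab)|}\asymp EV .
\end{equation}

\begin{proposition}\label{p:box}
For every box $\calB$ one has
\[
\sum_{\calB}\tau(|F(\zeta)|)\,\ell(\zeta)\ll VE^{1/2}\Big((\log T)^k+\frac{(\log T)^{2k}}{D^{1/2}}\Big).
\]
\end{proposition}

We prove Proposition \ref{p:box} in \S\ref{ss:proof-box}, after three lemmas.

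\subsection{Sums over a single variable}\label{ss:single}
Let $t\in\OO_i\cong\ZZ^r$ be one of the components of $a$, $b$ or $c$, and fix all the others. Set $e=2$ if $t$ is a component of $c$, and $e=1$ otherwise. Then $\zeta=\zeta(t)$ has $i$th component $\zeta_0t^e$ for a fixed $\zeta_0\in\OO_i$. If $j=2$, its other component is constant.

Set $P(t)=F(\zeta(t))$. For a prime power $p^\nu$, let $R(p^\nu)$ be the set of $t\in\OO_i/p^\nu\OO_i$ such that
\[
P(t)\equiv0\pmod{p^\nu}\qquad\text{and}\qquad\zeta(t)\notin p^{v_p(h)+1}\OO,
\]
where the second condition is omitted if $\nu\le v_p(h)$. The second condition holds for all admissible quadruples, so these sets satisfy condition 1) of Proposition \ref{p:erdos}. Let $\lambda(p^\nu)=|R(p^\nu)|/p^{(r-1)\nu}$.

For $\theta\in\ZZ$ and $p\nmid\Delta$, define
\[
n_\theta(p)=\#\{(z,w)\in\FF_p\times\FF_p^\times:\ F(z,1)=0,\ w^2=\theta\Nm(z,1)\},
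\]
and set $n_\theta(p)=0$ for $p\mid\Delta$. Note that $n_\theta(p)\le2n_F(p)$, and that $n_\theta(p)=0$ if $p\mid\theta$.

\begin{lemma}\label{l:roots}
1) One has $\lambda(p^\nu)\ll1$, uniformly in $p^\nu$ and in the fixed components.

2) For $p\nmid\Delta$, one has $\lambda(p)\le n_F(p)$ if $e=1$, and $\lambda(p)\le n_\theta(p)$ with $\theta=\Nm(\eta ab)$ if $e=2$.
\end{lemma}

\begin{proof}
1) We may omit finitely many prime powers, so we assume that $\nu$ is large when $p\mid\Delta$. In this proof, \emph{bounded} means bounded in terms of $X$ if $p\mid\Delta$, and equal to $0$ if $p\nmid\Delta$.

Let $t$ represent a class in $R(p^\nu)$. The cube of each coordinate of $\zeta$, multiplied by $\Res(F,\Nm)$, is an integral combination of $F(\zeta)$ and $\Nm\zeta$. Hence $v_p(\Nm\zeta)$ is bounded. We claim that some partial derivative of $P$ has bounded valuation at $t$.

Suppose that $j=1$. The Jacobian determinant of $t\mapsto\zeta(t)$ is $\Nm(e\zeta_0t^{e-1})$, which divides $4\Nm\zeta$. The gradient of $F$ at $\zeta$ has bounded valuation because $\disc F\neq0$. The claim follows from the chain rule.

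Suppose that $j=2$, say with $\zeta=(\zeta_1,\zeta_2)$ and $\zeta_1=\zeta_0t^e$. Then $v_p(\zeta_1)$ and $v_p(\zeta_2)$ are bounded, and $d\zeta_1/dt$ divides $2\zeta_1$. If $\varphi$ is the coefficient of $\zeta_1^2$ in $F$, then
\[
(\partial F/\partial\zeta_1)^2=4\varphi F+\disc(F)\,\zeta_2^2 ,
\]
and the claim follows again.

By Hensel's lemma, for $\nu>2\mu$ a polynomial of degree at most $4$ in one variable has at most $4p^\mu$ roots modulo $p^\nu$ at which its derivative has valuation at most $\mu$. Applying this to each coordinate of $t$ in turn gives 1).

2) If $t\in R(p)$, then $\Nm\zeta(t)\ne0$ in $\FF_p$, and $\zeta(t)$ lies on the line spanned by $(z,1)$ for some root $z$ of $F(z,1)$. In particular, $\zeta_0$ and $t$ are units modulo $p$.

At most $ep^{r-1}$ values of $t$ give the same line. This is clear for $j=2$. For $j=1$ it holds because $(\OO/p\OO)^\times/\FF_p^\times$ is cyclic. This proves the case $e=1$. If $e=2$, then $\Nm\zeta=\theta(\Nm c)^2$, so the line can occur only if $\theta\Nm(z,1)$ is a non-zero square in $\FF_p$. Such a root $z$ contributes $2$ to $n_\theta(p)$.
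\end{proof}

\begin{lemma}\label{l:single}
Suppose that $T$ is large and that the number $A=A_{x,i}$ attached to $t$ satisfies $A\gg T^{1/8}$. Then the sum over those $t$ that give an element of $\calB$ satisfies
\[
\sum_t\tau(|P(t)|)\,\ell(\zeta(t))\ll A^r\prod_{p\le T}\Big(1+\frac{\lambda(p)}p\Big).
\]
\end{lemma}

\begin{proof}
Denote the product by $\Pi$. One has $1\le|P(t)|\ll T^2$. By Proposition \ref{p:erdos} and Lemma \ref{l:roots}, the $t$ in any cube of side $L\in[A^{1/2},A]$ contribute $O(L^r\Pi)$ to $\sum_t\tau(|P(t)|)$. In particular $\sum_t\tau(|P(t)|)\ll A^r\Pi$.

Let $Z_m$ be the set of our $t$ for which $|F(\zeta)|\le2^{-m}\|\zeta\|^2$. It is empty unless $m\ll\log T$. It suffices to show, for a constant $m_0$, that
\begin{equation}\label{eq:Zm}
\sum_{m\ge m_0}\ \sum_{t\in Z_m}\tau(|P(t)|)\ll A^r\Pi .
\end{equation}

Let $\zeta',\zeta''$ be the two images of $\zeta$ in $\CC$. Since $F$ and $\Nm$ have no common zero, one has $F(\zeta)=\gamma(\zeta'-\omega_1\zeta'')(\zeta'-\omega_2\zeta'')$ with $\gamma\omega_1\omega_2\ne0$. For $m\geq m_0$ and $t\in Z_m$, the ratio $\zeta'/\zeta''$ is therefore within $O(2^{-m/2})$ of $\omega_1$ or $\omega_2$.

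If $j=2$, this ratio is a constant times $t^{\pm e}$, so $Z_m$ lies in $O(1)$ intervals of length $2^{-m/2}A$. If $j=1$, it is a constant times $(t'/t'')^e$, and $|t'|\asymp|t''|\asymp A$. Then $Z_m$ lies in $O(1)$ strips of width $2^{-m/2}A$ in a square of side $O(A)$.

In both cases $Z_m$ is covered by cubes of side $L_m=\max(2^{-m/2}A,A^{1/2})$ with total volume $O(A^{r-1}L_m)$. As $\sum_{m\ll\log T}L_m\ll A$, we obtain \eqref{eq:Zm}.
\end{proof}

\subsection{The average of the Euler product}
For $\theta\ne0$, set
\[
\Pi_x(\theta)=\prod_{p\le x}\Big(1+\frac{n_\theta(p)}p\Big).
\]

\begin{lemma}\label{l:average}
Let $D\ge1$ and $T\ge2D$, and let $\theta_0$ be a non-zero integer with $\theta_0\ll D^6$. Then
\[
\sum_{s\in\OO_i,\ 0<\|s\|<2D}\Pi_T(\theta_0\Nm s)\ll D^r(\log T)^k+D^{r-1/2}(\log T)^{2k}.
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_0\Nm s$. Let $z_1,\dots,z_k$ be roots of the $k$ irreducible factors of $F(z,1)$. Call $s$ \emph{exceptional} if $\theta\Nm(z_l,1)$ is a square in $\QQ(z_l)$ for some $l$.

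For exceptional $s$, the integer $\Nm s$ lies in one of at most two classes modulo rational squares. This leaves $O(D^{r/2})$ values of $\Nm s$. If $r=1$, each value determines $s$. If $r=2$, each is the norm of $O_\varepsilon(D^\varepsilon)$ elements with $\|s\|<2D$. So there are $O(D^{r-1/2})$ exceptional $s$. For each of them, $n_\theta(p)\le2n_F(p)$ and \eqref{eq:mertens} give $\Pi_T(\theta)\ll(\log T)^{2k}$.

Suppose that $s$ is not exceptional. The algebra
\[
\QQ[z,w]/(F(z,1),\ w^2-\theta\Nm(z,1))
\]
is then a product of exactly $k$ fields, each of degree at most $4$ and with discriminant $(2D)^{O(1)}$. The same equations define a finite \'etale algebra over $\ZZ[1/(\Delta\theta)]$. Thus for $p\nmid\Delta\theta$, the number $n_\theta(p)$ is the total number of prime ideals of norm $p$ in these fields. For the other primes it is $0$. By Lemma \ref{l:stark},
\begin{equation}\label{eq:cut}
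\Pi_T(\theta)\ll\Big(\frac{\log T}{\log2D}\Big)^k\,\Pi_{2D}(\theta).
\end{equation}

Extend $n_\theta$ and $n_F$ multiplicatively to squarefree integers. By Lemma \ref{l:markov},
\[
\Pi_{2D}(\theta)\ll\sumf_{q\le2D}\frac{n_\theta(q)}q .
\]
For $p\nmid\Delta$ the norm $(\OO_i/p\OO_i)^\times\to\FF_p^\times$ is a surjective homomorphism. Hence the mean of $n_{\theta_0\Nm s}(p)$ over $s\bmod p$ is at most $n_F(p)$. For $q\le2D$, the range of $s$ is covered by $O((D/q)^r)$ complete residue systems modulo $q$. By the Chinese remainder theorem and \eqref{eq:mertens},
\[
\sum_s\Pi_{2D}(\theta_0\Nm s)\ll D^r\sumf_{q\le2D}\frac{n_F(q)}q\ll D^r(\log2D)^k .
\]
Together with \eqref{eq:cut}, this proves the lemma.
\end{proof}

\subsection{Proof of the upper bound}\label{ss:proof-box}

\begin{proof}[Proof of Proposition \ref{p:box}]
The divisor bound gives $\tau(|F(\zeta)|)\ell(\zeta)\ll T^{1/8}$. This suffices if $T$ is bounded or if $E>T^{1/4}$. We may thus assume that $T$ is large and $E\le T^{1/4}$.

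Let $A$ be the largest of the $A_{x,i}$, and let $t$ be the corresponding component. Then
\[
A^6\ge V\ge\prod_iU_i^{1/j}=\frac T{2E}\ge\frac12T^{3/4},
\]
so Lemma \ref{l:single} applies to $t$. There are $O(V/A^r)$ choices for the other components.

If $e=1$, then by Lemma \ref{l:roots} and \eqref{eq:mertens} the product in Lemma \ref{l:single} is $O((\log T)^k)$, and we are done.

If $e=2$, the product is $O(\Pi_T(\Nm(\eta ab)))$. Let $s$ be a component of $a$ or $b$ whose size parameter is $D$. Then $\Nm(\eta ab)=\theta_0\Nm s$, where $\theta_0\ll D^6$ depends only on $\eta$ and on the other components of $a$ and $b$. We sum over $s$ by Lemma \ref{l:average}, and then over the $O(V/(AD)^r)$ remaining choices.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:main}]
By Lemma \ref{l:torsor}, \eqref{eq:sizes} and Proposition \ref{p:box},
\[
N_U(B)\ll B\sum_{\calB:\ T\ll B}E^{-1/2}\Big((\log B)^k+\frac{(\log B)^{2k}}{D^{1/2}}\Big).
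\]
Each $A_{x,i}$ takes $O(\log B)$ values.

If $j=1$, then $E=\|\eta\|$. The divisors of $h$ fall into finitely many classes modulo units, so $O(1)$ of them have $\|\eta\|$ in a given dyadic interval. Thus $\sum_\eta E^{-1/2}\ll1$.

If $j=2$, there are finitely many $\eta$, and $E\asymp\max(U_1/U_2,U_2/U_1)^{1/2}$. The sum of $E^{-1/2}$ over $\eta$ and $A_{c,2}$ is then $O(1)$.

In both cases there remain $A_{c,1}$ and the $2j$ parameters $A_{a,i},A_{b,i}$. The sum of $D^{-1/2}$ over the latter is $O(1)$. Hence
\[
N_U(B)\ll B(\log B)^{2j+k+1}+B(\log B)^{2k+1}.
\]
Since $k\le2j$, this is $O(B(\log B)^{\rho-1})$ by Lemma \ref{l:rank}.
\end{proof}

\section{The lower bound}\label{s:lower}

\subsection{The setup}
We write $\xi=(u,v)$ in the basis of \S\ref{ss:base}. Let $p_0=\max(\Delta,2400)$ and $W=\prod_{p\le p_0}p$. Let $B$ be large, and let $T$ be a power of two in $[B^{1/20},B^{1/10}]$. Fix $C_1$, independent of $T$, such that $|F|,|G|\le C_1T^2$ on $[T,2T]^2$.

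\begin{definition}
A \emph{datum} for $T$ consists of a squarefree $q\le T^{1/10}$ coprime to $W$ with $\beta(q)\le1/100$, a factorization $q=bcg$ into positive integers, and a class $z$ modulo $q^2$ such that
\[
p\,\|\,G(z,1)\ \text{ for }p\mid b,\qquad p^2\mid G(z,1)\ \text{ for }p\mid c,\qquad p\mid F(z,1)\ \text{ for }p\mid g .
\]
\fin
\end{definition}

\begin{lemma}\label{l:data}
The sum of $c/q^2$ over all data for $T$ is $\gg(\log B)^{2j+k}$.
\end{lemma}

\begin{proof}
For $p>p_0$, the three conditions are satisfied by $(p-1)n_G(p)$, $n_G(p)$ and $p\,n_F(p)$ classes modulo $p^2$ respectively. So the sum is $\sum^\flat f(q)/q$, over $q\le T^{1/10}$ with $\beta(q)\le1/100$, where $f(p)=0$ for $p\le p_0$ and
\[
f(p)=(2-1/p)\,n_G(p)+n_F(p)\le6,\qquad p>p_0 .
\]
One has $\beta_f\le24/p_0\le1/100$. Now apply Lemma \ref{l:markov} and \eqref{eq:mertens}.
\end{proof}

\subsection{Construction of points}
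We use two simple facts about an arithmetic progression with $n\gg B^{1/25}$ terms and common difference $d$. Both follow because a class modulo $p\nmid d$ contains at most $n/p+1$ terms. The terms $o(1)$ are uniform as $B\to\infty$.

(i) If $1\le m\le B$ and $\gcd(m,d)=1$, the proportion of terms not coprime to $m$ is at most $\beta(m)+o(1)$.

(ii) For each prime $p\in(p_0,B]$ not dividing $d$, mark at most four classes modulo $p$. Give each term the weight $\sum1/p$, summed over the primes at which it is marked. The mean weight is at most $4/p_0+o(1)$. So the proportion of terms of weight more than $1/100$ is at most $1/6+o(1)$.

\begin{lemma}\label{l:pairs}
For every datum there are $\gg T^2/q^2$ coprime pairs $(u,v)\in[T,2T)^2$ such that
\[
\gcd(v,q)=1,\qquad u\equiv zv\pmod{q^2},\qquad FG(u,v)\ne0,\qquad\sum_{p>p_0,\ p\mid FG(u,v)}\frac1p\le\frac1{50}.
\]
\end{lemma}

\begin{proof}
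By (i) and (ii), there are $\gg T$ integers $v\in[T,2T)$ with $v\equiv1\pmod W$, $\gcd(v,q)=1$ and $\beta(v)\le1/100$. Fix one of them.

The $u\in[T,2T)$ with $u\equiv zv\pmod{q^2}$ form a progression with $\gg T/q^2\geq T^{4/5}$ terms. At most four of them satisfy $FG(u,v)=0$. For $p\nmid Wqv$, mark the classes of $u$ with $p\mid FG(u,v)$. By (i) and (ii), a positive proportion of the $u$ are coprime to $v$ and have weight at most $1/100$.

For such $u$, no prime dividing $v$ divides $FG(u,v)$, since $F(1,0)G(1,0)\mid\Delta$. The primes dividing $q$ add at most $1/100$ to the last sum in the statement.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main}]
Take a datum and a pair $(u,v)$ as in Lemma \ref{l:pairs}, and write $F$ and $G$ for the values at $(u,v)$. Then $g\mid F$ and $G=abc^2$ for an integer $a$ coprime to $b$. Set
\[
M_1=\Big(\frac{Bbc^2}{C_1T^2g}\Big)^{1/2},\qquad M_2=\Big(\frac{Bg}{C_1T^2b}\Big)^{1/2}.
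\]
Both exceed $B^{1/4}$.

Consider the pairs of positive integers $m_1\le M_1$, $m_2\le M_2$ with $m_1\equiv m_2\equiv1\pmod W$. By (i), the proportion with $\gcd(m_1m_2,FG)>1$ is at most $1/25+o(1)$. The proportion with $\gcd(m_1,m_2)>1$ is at most $\sum_{p>p_0}p^{-2}+o(1)$. So there remain $\gg M_1M_2\gg Bc/T^2$ pairs. For each of them put
\[
x_0=abc\,m_1m_2,\qquad x_1=ag\,m_1^2,\qquad x_2=b\,(F/g)\,m_2^2 .
\]
These non-zero integers satisfy \eqref{eq:conic} and have absolute value at most $B$. They define a point of $U(\QQ)$ of height at most $B$.

We claim that this point determines all the choices made. It determines $(u:v)$, hence $(u,v)$ and $T$. It also determines
\[
\frac{x_1}{x_0}=\frac{g\,m_1}{bc\,m_2},
\]
which is in lowest terms. No prime $p>p_0$ divides both $F$ and $G$, and $m_1m_2$ is coprime to $FG$. So we recover $g$, $m_1$, $bc$ and $m_2$. Finally, $c$ is the product of the primes $p\mid bc$ with $p^2\mid G$, and $z\equiv u/v\pmod{q^2}$. This proves the claim.

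There are $\gg\log B$ values of $T$. By Lemmas \ref{l:data} and \ref{l:pairs},
\[
N_U(B)\gg\sum_T\ \sum_{\text{data}}\frac{T^2}{q^2}\cdot\frac{Bc}{T^2}\gg B(\log B)^{2j+k+1}.
\]
In view of Lemma \ref{l:rank}, the proof of Theorem \ref{t:main} is complete.
\end{proof}

\section{Appendix: Proof of Proposition \ref{p:erdos}}
Here implied constants depend only on $\kappa$, and we may assume that $L$ is large. Extend $\lambda$ multiplicatively, and set
\[
z=L^{1/4},\qquad S(y)=\sum_{p<y}\frac{\lambda(p)}p .
\]

We use the large sieve in the following form \cite[Chapter 4]{Ko}. Suppose that a subset of $\ZZ^r$ lies in a cube of side $N$ and avoids $\omega(p)<p^r$ classes modulo each $p\le z$. Then its cardinality is
\[
\ll(N+z^2)^r\Big(\sumf_{q\le z}\ \prod_{p\mid q}\frac{\omega(p)}{p^r-\omega(p)}\Big)^{-1}.
\]

\begin{lemma}\label{l:sieve}
For $d\le z$ and $y\le z$, the number of $t\in\calT$ such that $d\mid P(t)$ and $P(t)/d$ has no prime factor less than $y$ is
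\[
\ll L^r\,\frac{\lambda(d)}d\,\exp(\kappa\beta(d)-S(y)).
\]
\end{lemma}

\begin{proof}
Such a $t$ lies in one of $\lambda(d)d^{r-1}$ classes modulo $d$. In one of these classes write $t=t_0+dn$. Then $n$ lies in a cube of side $L/d\ge z^2$, and it avoids $\lambda(p)p^{r-1}$ classes modulo each $p<y$ not dividing $d$. If these are all the classes for some $p$, there is no such $n$. Otherwise the large sieve and Lemma \ref{l:markov} bound the number of $n$ by
\[
\ll(L/d)^r\prod_{p<y,\ p\nmid d}\Big(1+\frac{\lambda(p)}p\Big)^{-1}\ll(L/d)^r\exp(\kappa\beta(d)-S(y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:erdos}]
The function $g(d)=\tau(d)\lambda(d)\exp(\kappa\beta(d))$ is multiplicative, with $g(p)=2\lambda(p)+O(1/p)$ and $g(p^\nu)\ll\nu+1$.

For $t\in\calT$, write $P(t)=p_1\cdots p_s$ with $p_1\le\dots\le p_s$. Let $d=p_1\cdots p_l$ be the longest initial product not exceeding $z$. Put $y=p_{l+1}$, or $y=\infty$ if $l=s$. Since $P(t)\le z^{4\kappa}$, one has
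\begin{equation}\label{eq:tau}
\tau(P(t))\le\tau(d)\,2^{4\kappa\log z/\log y}.
\end{equation}
Let $y_0=\exp(48\kappa)$. We consider three cases.

{\bf Case 1:} $y\ge\sqrt z$. By \eqref{eq:tau} and Lemma \ref{l:sieve}, these $t$ contribute
\[
\ll L^r\exp(-S(\sqrt z))\sum_{d\le z}\frac{g(d)}d\ll L^r\exp(S(z)).
\]

{\bf Case 2:} $y_0\le y<\sqrt z$. Let $m\ge2$ be the integer with $z^{1/(m+1)}\le y<z^{1/m}$. Then $d>z/y>\sqrt z$, and all prime factors of $d$ are less than $z^{1/m}$.

Put $\sigma=16\kappa m/\log z$. As $z^{1/m}>y_0$, one has $\sigma<1/3$. For $p<z^{1/m}$ one has $p^\sigma=1+O(m\log p/\log z)$. Thus the sum of $g(d)/d$ over such $d$ is at most
\[
z^{-\sigma/2}\prod_{p<z^{1/m}}\ \sum_{\nu\ge0}\frac{g(p^\nu)}{p^{\nu(1-\sigma)}}\ll\exp(-8\kappa m+2S(z)).
\]
Moreover, $S(z)-S(z^{1/(m+1)})\le\kappa\log(m+1)+O(1)$. By \eqref{eq:tau} and Lemma \ref{l:sieve}, these $t$ contribute
\[
\ll L^r\exp(S(z))\sum_{m\ge2}2^{4\kappa(m+1)}(m+1)^\kappa\exp(-8\kappa m)\ll L^r\exp(S(z)).
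\]

{\bf Case 3:} $y<y_0$. Then $d>z/y_0$ is composed of primes less than $y_0$. So for some $p<y_0$, the value $P(t)$ is divisible by the least power of $p$ exceeding $z^{1/(2y_0)}$. By conditions 1) and 2), there are $O(L^rz^{-1/(2y_0)})$ such $t$. By the divisor bound, they contribute $O(L^r)$.

Since $\exp(S(z))\ll\prod_{p\le L}(1+\lambda(p)/p)$, the proposition follows.
\end{proof}

\end{document}
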